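\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\der}[2]{#1^{(#2)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The order and the derived length of a finite $p$-group]
{The order and the derived length of a finite $p$-group: a short proof of Schneider's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider proved, for $p\geq 5$, that a finite $p$-group $G$ with
$\der Gd\neq 1$ satisfies $\log_p|G|\geq 2^d+3d-6$. We derive this bound from
a short lemma on Lie rings and a single count. The proof is also valid for $p=2$.
\end{abstract}

\keywords{finite $p$-groups, derived series, lower central series, associated Lie ring}
\subjclass[2020]{20D15, 20F14, 20F40}

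\maketitle

\section{Introduction}

Write $G=\der G0\geq\der G1\geq\cdots$ for the derived series of a group $G$,
and $G=\gamma_1\geq\gamma_2\geq\cdots$ for its lower central series. The purpose
of this note is to give a short, self-contained proof of the following theorem,
which for $p\geq 5$ is the main result of Schneider~\cite{Sch}.

\begin{theorem}\label{main}
Suppose that $G$ is a finite $p$-group, where $p\neq 3$, and that
$\der Gd\neq 1$ for some $d\geq 0$. Then $\log_p|G|\geq 2^d+3d-6$.
\end{theorem}

The question of how small a $p$-group of given derived length can be goes back
to Burnside~\cite{Bur}. Hall~\cite{Hall} obtained the lower bound $2^d+d$ for
$\log_p|G|$, and Mann~\cite{Mann} raised it to $2^d+2d-2$. In the other
direction, Evans-Riley, Newman and Schneider~\cite{ENS} constructed, for
$p\geq 5$ and $d\geq 3$, groups with $\der Gd\neq 1$ and $\log_p|G|=2^{d+1}-2$.
A survey that includes the corresponding problem for Lie algebras is given
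in~\cite{Burde}. We know of no later improvement of Schneider's bound, and of no
other proof of it.

The proof in~\cite{Sch} has three parts. The first is a structure theorem for
derived quotients that attain Hall's lower bound \cite[Theorem~1.2]{Sch}; it
occupies three sections and requires a specially constructed Lie algebra. The
second \cite[Theorem~6.1]{Sch} shows, by a calculation with structure constants,
that one of two lower central factors is large. The third is a case analysis
that combines these results and appeals to Mann's bound for small $d$.

We keep two ideas from~\cite{Sch}: to look for additional composition factors in
the weights $3\cdot 2^i$, and to divide the derived series at the first term
whose image in the associated Lie ring is small. The simplification comes from
Lemma~\ref{key}(ii), which says, for $p\neq 3$, that if the products of weight
three in an additive subgroup of a Lie ring generate a group of order at most
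$p$, then so do the products of weight four. The lemma makes no assumption on
the number of generators or on the exponent, and its proof takes a few lines.
It replaces the second part of Schneider's argument, and it is strong enough for
a direct count to give the constant $6$. Thus the structure theorem (which we do
not reprove), the case analysis and Mann's bound are not needed.

Section~\ref{tools} recalls some classical facts, Section~\ref{lie} contains
the lemma on Lie rings, and the count is carried out in Section~\ref{last}.

\section{Some classical tools}\label{tools}

From now on $G$ is a finite $p$-group. Commutators and Lie products are
left-normed. The three subgroups lemma and induction on $n$ give the familiar
inclusion
\begin{equation}\label{three}
[N,\gamma_n]\leq [N,\underbrace{G,\ldots,G}_{n}]
\quad\text{for } N\trianglelefteq G.
\end{equation}
In particular, $[\gamma_m,\gamma_n]\leq\gamma_{m+n}$ and
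$\der Gi\leq\gamma_{2^i}$. Also, since a group with a cyclic central quotient is
abelian, we have, for any group $H$,
\begin{equation}\label{cyc}
H'=[N,H]\quad\text{if $N\trianglelefteq H$ and $H/N$ is cyclic.}
\end{equation}

The next lemma is due to Hall~\cite{Hall}; we include its proof.

\begin{lemma}\label{hall}
If $H\trianglelefteq G$, $H\leq\gamma_n$ and $H'\neq 1$, then
$\log_p|H:H'|\geq n+1$.
\end{lemma}

\begin{proof}
Choose $N_0\trianglelefteq G$ of index $p$ in $H$, and put $N_{j+1}=[N_j,G]$.
By \eqref{cyc} and \eqref{three}, $1\neq H'=[N_0,H]\leq[N_0,\gamma_n]\leq N_n$.
As $G$ is nilpotent, it follows that $H>N_0>N_1>\cdots>N_n\geq H'$.
\end{proof}

Let $L=\bigoplus_{n\geq 1}L_n$, with $L_n=\gamma_n/\gamma_{n+1}$, be the Lie ring
associated with $G$ (see \cite[Chapter~VIII]{HB}). Its product is induced by the
group commutator, and $[L_m,L_n]\leq L_{m+n}$. For additive subgroups $A$, $B$ of
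a Lie ring, $[A,B]$ denotes the additive subgroup generated by the products
$[a,b]$ with $a\in A$, $b\in B$. Put
$$
D_i=\der Gi\gamma_{2^i+1}/\gamma_{2^i+1}\leq L_{2^i}.
$$
Since $\der G{i+1}$ is generated by the commutators of elements of $\der Gi$, we
have $D_{i+1}=[D_i,D_i]$.

\section{A lemma on Lie rings}\label{lie}

We use the Jacobi identity in the form $[a,[b,c]]=[a,b,c]-[a,c,b]$. Two of the
steps below are classical: the fact that the $2$-Engel identity forces class at
most $2$ away from the prime $3$ (see Higgins~\cite{Hig}), and the identity
$[x,y,y,x]=[x,y,x,y]$, familiar from the study of two-generator groups and
groups of maximal class (see Blackburn~\cite{Bla}) and also used in~\cite{Sch}.

\begin{lemma}\label{key}
Let $A$ be an additive subgroup of a Lie ring of $p$-power order, where
$p\neq 3$. Put $A_1=A$ and $A_{n+1}=[A_n,A]$.
\begin{enumerate}
\item[(i)] If $|A|\leq p^2$, then $|A_2|\leq p$.
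\item[(ii)] If $|A_3|\leq p$, then $|A_4|\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A$ is cyclic, then $A_2=0$. Otherwise $A$ is generated by two elements
$x$, $y$ of order $p$, and $A_2$ is generated by $[x,y]$, which is annihilated
by $p$.

(ii) Suppose first that $[x,y,y]=0$ for all $x,y\in A$. Replacing $y$ by $y+z$
gives $[x,y,z]=-[x,z,y]=[z,x,y]$ for all $x,y,z\in A$. The Jacobi identity then
reads $3[x,y,z]=0$. As $p\neq 3$, we obtain $A_3=0$, and so $A_4=0$.

We may therefore fix $x,y\in A$ such that $w=[x,y,y]$ is non-zero, and hence
generates $A_3$. Expanding $[[x,y],[x,y]]=0$ gives
$$
[w,x]=[x,y,y,x]=[x,y,x,y]\in[A_3,y],
$$
so that $[A_3,x]\leq[A_3,y]$. Consequently, for every $z\in A$,
$$
[z,w]=[z,x,y,y]-2[z,y,x,y]+[z,y,y,x]\in[A_3,y].
$$
These elements generate $A_4$. Thus $A_4=[A_3,y]$ is a homomorphic image of the
additive group $A_3$, and so $|A_4|\leq p$.
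\end{proof}

Part (ii) is false for $p=3$, as \cite[Example~6.4]{Sch} shows. This is the only
place where the restriction on $p$ is used.

\begin{corollary}\label{cor}
Let $p\neq 3$ and $i\geq 0$.
\begin{enumerate}
\item[(i)] If $|D_{i+1}|\geq p^2$, then $|L_{2^i}|\geq p^3$.
\item[(ii)] If $|D_{i+2}|\geq p^2$, then $|L_{3\cdot 2^i}|\geq p^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{key} to $A=D_i\leq L_{2^i}$. Here $A_2=D_{i+1}$ and
$A_3\leq L_{3\cdot 2^i}$, while $D_{i+2}=[A_2,A_2]\leq A_4$ by the Jacobi
identity.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{last}

Let $p\neq 3$ and $\der Gd\neq 1$. Let $k$ be the least $i\in\{0,\ldots,d-1\}$
with $|D_i|\leq p$, or $k=d$ if there is no such $i$, and put $m=d-k$. We
estimate $|G:\der Gk|$ along the lower central series and $|\der Gk|$ along the
derived series.

Since $1\neq\der Gd\leq\gamma_{2^d}$, each of the factors
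$L_1,\ldots,L_{2^k-1}$ has order at least $p$. By the choice of $k$ and
Corollary~\ref{cor}, we have in addition
\begin{align*}
|L_{2^i}|&\geq p^2 &&\text{for } 0\leq i\leq k-1,\\
|L_{2^i}|&\geq p^3 &&\text{for } 0\leq i\leq k-2,\\
|L_{3\cdot 2^i}|&\geq p^2 &&\text{for } 0\leq i\leq k-3.
\end{align*}
All these weights are less than $2^k$, and those in the last line are not powers
of $2$. The three lines therefore supply at least $k$, $k-1$ and $k-2$ further
factors $p$, respectively (this remains true when a range is empty). As
$\der Gk\leq\gamma_{2^k}$, we obtain
\begin{equation}\label{top}
\log_p|G:\der Gk|\geq (2^k-1)+k+(k-1)+(k-2)=2^k+3k-4.
\end{equation}

Next we claim that
\begin{equation}\label{shift}
\der G{k+j}\leq\gamma_{2^{k+j}+j}\quad\text{for } 0\leq j\leq m.
\end{equation}
This is clear for $j=0$. If $m\geq 1$, then
$\der Gk/(\der Gk\cap\gamma_{2^k+1})\cong D_k$ is cyclic, so \eqref{cyc} gives
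$\der G{k+1}\leq[\gamma_{2^k+1},\gamma_{2^k}]\leq\gamma_{2^{k+1}+1}$, which is
the case $j=1$. The other cases follow by induction, because
$\gamma_n'\leq\gamma_{2n}$ and $2j\geq j+1$ for $j\geq 1$.

For $0\leq j<m$ the group $\der G{k+j}$ is non-abelian, so Lemma~\ref{hall} and
\eqref{shift} give $\log_p|\der G{k+j}:\der G{k+j+1}|\geq 2^{k+j}+j+1$. Since
also $|\der Gd|\geq p$, we have
\begin{equation}\label{bottom}
\log_p|\der Gk|\geq 1+\sum_{j=0}^{m-1}(2^{k+j}+j+1)
=2^d-2^k+\frac{m(m+1)}2+1.
\end{equation}
Adding \eqref{top} and \eqref{bottom} and substituting $k=d-m$, we find that
$$
\log_p|G|\geq 2^d+3d-6+\frac{(m-2)(m-3)}2.
$$
The last term is non-negative for every integer $m$, and the theorem
follows.\qed

\end{document}
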